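\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hL}{\hat{L}^{\alpha}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\td}{\widetilde{d}}
\newcommand{\dN}{d_{\mathrm{NLS}}}
\newcommand{\rat}[2]{\langle #1:#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Minimal non-scattering solutions to gKdV]
{Minimal non-scattering solutions to the mass-subcritical generalized KdV equation in the critical Fourier--Lebesgue norm}
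\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smallest $\hL$-norm of a non-scattering solution to the focusing equation $\pt_tu+\pt_x^3u+\pt_x(|u|^{2\alpha}u)=0$ for $4/3<\alpha<2$. We show that this infimum is attained if it lies below an explicit multiple of the corresponding infimum for the nonlinear Schr\"odinger equation, and we prove that this inequality holds when $\alpha$ is close to $2$. For every $\alpha$ in the range, the smaller of the two numbers is the threshold for uniform space-time bounds. The key ingredients are a well-posedness theory in $\hL$ for $\alpha>4/3$, previously known for $\alpha>8/5$, and a compactness argument based on weak limits of solutions.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns real-valued solutions of the focusing generalized Korteweg--de Vries equation
\begin{equation}\tag{gKdV}\label{gKdV}
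\pt_tu+\pt_x^3u+\pt_x(|u|^{2\alpha}u)=0,\qquad u(0)=u_0,\qquad t,x\in\R,
\end{equation}
in the mass-subcritical case $\alpha<2$. The equation is invariant under $u\mapsto h^{1/\alpha}u(h^3t,hx)$, and so is the norm $\|f\|_{\hL}=\|\hat f\|_{L^{\alpha'}}$ of the data. The Fourier transform is normalized to be unitary.

Small data scattering in scale critical Sobolev spaces is due to Kenig--Ponce--Vega \cite{KPV} for integer powers with $\alpha\ge2$ and to Strunk \cite{St} for non-integer ones. The nonlinearity $\pt_x(u^4)$ was treated by Tao \cite{T1} and Koch--Marzuola \cite{KM}. Masaki--Segata \cite{MS1} proved well-posedness and small data scattering in $\hL$ for $8/5<\alpha<10/3$. For small data in weighted spaces, which are not scale critical, see \cite{Se} and its references.

A solution \emph{scatters forward} if it exists for all $t\ge0$ and $e^{t\pt_x^3}u(t)$ converges as $t\to\infty$. Backward scattering is defined similarly. Let $\mathcal S_+$ be the set of real $u_0\in\hL$ whose solution scatters forward in $\hL$, and put
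\[
\td=\inf\{\|u_0\|_{\hL}\ |\ u_0\text{ real},\ u_0\in\hL\setminus\mathcal S_+\}.
\]
The soliton $Q_\alpha(x-t)$, where $Q_\alpha(x)=(\alpha+1)^{1/2\alpha}\operatorname{sech}^{1/\alpha}(\alpha x)$, does not scatter. Hence $\td\le\|Q_\alpha\|_{\hL}$. For $\alpha>8/5$ this inequality is strict by \cite[Theorem 1.10]{MS1}.

Masaki--Segata \cite{MS2} asked whether $\td$ is attained. The concentration compactness method of Kenig--Merle \cite{KMe} normally needs the norm to decouple along weakly convergent sequences, and the $\hL$-norm does not. They therefore minimized a weaker, Morrey type, size function over a ball of $\hL$. They found a minimizer for $3/2+\sqrt{7/60}<\alpha<2$, that is, for $\alpha$ above about $1.84$, assuming an inequality between their infimum and its analogue for
\begin{equation}\tag{NLS}\label{NLS}
i\pt_tv+\pt_x^2v+|v|^{2\alpha}v=0 .
\end{equation}
This equation appears because it governs the envelope of rapidly oscillating solutions of \eqref{gKdV}; see Tao \cite{T2} and Killip--Kwon--Shao--Visan \cite{KKSV} for $\alpha=2$. A similar comparison occurs in the work of Frank--Sabin \cite{FS} on extremizers of the Airy--Strichartz inequality. In \cite{MS3}, Masaki--Segata reached $\alpha>5/3$ and avoided the assumption by using a Morrey norm with derivatives, which penalizes oscillation. Masaki \cite{M} treated \eqref{NLS} itself, again with a Morrey norm. None of these results concerns $\td$.

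We meet three difficulties. The first is well-posedness. The mixed norm estimates of \cite{MS1} stop at $\alpha=8/5$. We replace them by the bilinear Airy estimate (compare Gr\"unrock \cite{G2}), used in spaces of bounded variation as in \cite{KT,HHK,KM}, and by a telescoping decomposition of the nonlinearity as in \cite{St}. To estimate the result in $\hL$, we cut the high frequency factor into intervals whose length is the frequency of its coefficient. This works down to $\alpha=4/3$, where the Stein--Tomas estimate ceases to hold.

The second is the lack of decoupling. We show that a sequence of data without uniform space-time bounds has a weak limit, modulo deformations, which does not scatter. For that single limit, lower semicontinuity of the norm is enough. The Morrey decoupling of \cite{MS2} is still used, but only to make an induction terminate.

The third is the link with \eqref{NLS}. Instead of constructing approximate solutions, we identify weak limits of exact solutions. Weak continuity of a flow is a familiar tool, see \cite{BG,GM}. Here it also allows $\alpha$ to vary, so that Dodson's theorem \cite{D} for $\alpha=2$ can be used to verify the comparison with \eqref{NLS}.

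\subsection{Main results}

Solutions are understood as in Definition \ref{def:sol}. Let $\dN$ be the infimum of $\|v_0\|_{\hL}$ over complex data whose solution to \eqref{NLS} does not scatter forward. Set
\[
C_0=\frac{2\,\Gamma(\alpha+\frac32)}{3\sqrt\pi\,\Gamma(\alpha+2)}=\frac1{3\pi}\int_0^{2\pi}|\cos\theta|^{2\alpha+2}d\theta,
\qquad \gamma_\alpha=(4C_0)^{-\frac1{2\alpha}}.
\]
Then $\gamma_\alpha>1$ for $\alpha>1$, and $\gamma_2=(6/5)^{1/4}$.

\begin{theorem}\label{thm:main}
(i) Let $4/3<\alpha<2$ and suppose that
\begin{equation}\label{eq:cmp}
\td<\gamma_\alpha\dN .
\end{equation}
Then $\td$ is attained: there is an $\hL$-solution $u_c$ of \eqref{gKdV} which does not scatter forward and satisfies one of the following.
\begin{enumerate}
\item[(a)] $\|u_c(0)\|_{\hL}=\td$.
\item[(b)] $u_c$ scatters backward to a state $u_{c,-}$ with $\|u_{c,-}\|_{\hL}=\td$.
\end{enumerate}
(ii) There is $\alpha_0<2$ such that \eqref{eq:cmp} holds for all $\alpha\in(\alpha_0,2)$. For these $\alpha$, the number $\td$ is attained without any assumption.
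\end{theorem}

The next theorem has no hypothesis, and it shows that the constant $\gamma_\alpha$ is the exact one for uniform bounds. Let $d_*$ be the supremum of all $m$ such that the solutions with $\|u_0\|_{\hL}\le m$ are forward global and
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\|u(t)\|_{\hL}+\big\||\pt_x|^{\frac1{3\alpha}}u\big\|_{L^{3\alpha}([0,\infty)\times\R)}\le C(m).
\end{equation}

\begin{theorem}\label{thm:dstar}
Let $4/3<\alpha<2$. Then $d_*=\min(\td,\gamma_\alpha\dN)$. Moreover, either $d_*=\td$ and $\td$ is attained, or $d_*=\gamma_\alpha\dN$ and $\dN$ is attained by a solution of \eqref{NLS} in the same sense.
\end{theorem}

\begin{remark}
One would like to prove \eqref{eq:cmp} for all $\alpha\in(4/3,2)$. We have not done so, and our $\alpha_0$ is not effective. The factor $\gamma_\alpha$ exceeds $1$ by only a few percent, and neither $\td$ nor $\dN$ is known explicitly. We also do not know which of (a) and (b) occurs.
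\end{remark}

The method applies to other size functions. Let $\D$ be the set of dyadic intervals $[k2^j,(k+1)2^j)$, and let
\[
b_I(f)=|I|^{\frac12-\frac1\alpha}\|\hat f\|_{L^2(I)},\qquad
\|f\|_{\hat M^\alpha_{2,r}}=\|b_I(f)\|_{\ell^r(I\in\D)}.
\]
The size function of \cite{MS2} is $\ell(f)=\inf_\xi\|e^{-ix\xi}f\|_{\hat M^\alpha_{2,r}}$. Let $d_+(M)$ and $\dN(M)$ be the infima of $\ell$ over the data with $\hL$-norm at most $M$ that do not scatter forward under \eqref{gKdV} and \eqref{NLS}, respectively. The main theorem of \cite{MS2} extends as follows.

\begin{theorem}\label{thm:ell}
Let $4/3<\alpha<2$ and $\alpha'<r<\infty$. If $d_+(M)<2^{\frac1r-1}C_0^{-\frac1{2\alpha}}\dN(M)$, then $d_+(M)$ is attained in the sense of (a) or (b), by a function of $\hL$-norm at most $M$.
\end{theorem}

The arXiv version of \cite{MS2} prints $2^{1-1/r}$ in this assumption. The factor $2^{1/r-1}$ is the one that the argument in its Section 8 requires.

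As in \cite{MS3}, no comparison is needed if the norm contains a derivative. The following result covers the whole range of $\alpha$. Put
\[
\sigma_\alpha=\min\Big(\frac{6\alpha}{3\alpha-2},\frac{2\alpha}{3\alpha-4}\Big),
\]
which is larger than $\alpha'$ for $4/3<\alpha<2$.

\begin{theorem}\label{thm:weight}
Let $4/3<\alpha<2$, $s>0$, $1/\beta=1/\alpha+s$ and $\beta'<\sigma<\sigma_\alpha$, where $\beta>1$. Consider all initial data and all backward scattering states $\phi$ of $\hat M^\alpha_{2,\sigma}$-solutions to \eqref{gKdV} that do not scatter forward. Among them, the scale invariant norm $\||\pt_x|^s\phi\|_{\hat L^\beta}$ attains a positive minimum.
\end{theorem}

All these statements rest on the following theorem, whose proof does not use the sign of the nonlinearity.

\begin{theorem}\label{thm:lwp}
Let $4/3<\alpha<2$ and $\alpha'<\sigma<\sigma_\alpha$. Then \eqref{gKdV} is locally well-posed in $\hL$ and in $\hat M^\alpha_{2,\sigma}$. In either space, small data give global solutions that scatter in both time directions.
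\end{theorem}

Section \ref{sec:basic} collects linear facts, and Section \ref{sec:wp} proves Theorem \ref{thm:lwp}. In Section \ref{sec:main} we deduce the other theorems from two tools. The first tool is proved in Sections \ref{sec:weak} and \ref{sec:cc}, and the second in Section \ref{sec:nls}. The Appendix treats the refined Stein--Tomas estimate.

\section{Notations and basic facts}\label{sec:basic}

We write $F(u)=|u|^{2\alpha}u$ and
\[
p=3\alpha,\qquad q=\frac{3\alpha}{2\alpha+1},\qquad \kappa=\frac1\alpha-\frac12 .
\]
Thus $q'=3\alpha'>4$ and $0<\kappa<1/4$. We fix $\sigma\in(\alpha',\sigma_\alpha)$ and define $\rho_0$ by
\[
\frac1{\rho_0}=\frac1\sigma+\frac1q-\frac12 .
\]
Then $q<\rho_0<2$, and we fix $\rho\in(\rho_0,2)$. The letter $c$ denotes small positive constants, and $L^r(J)$ stands for $L^r_{t,x}(J\times\R)$ when $J$ is a time interval.

Let $\chi\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$. For dyadic $N$, let $\Delta_{\le N}$ be the multiplier $\chi(\xi/N)$ and $\Delta_N=\Delta_{\le N}-\Delta_{\le N/2}$. In Sections \ref{sec:basic} and \ref{sec:wp} we abbreviate $u_N=\Delta_Nu$ and $u_{\le N}=\Delta_{\le N}u$. We write $\Pi_I$ for the multiplier $\mathbf 1_I(\xi)$, and $\rat KN=\max(K/N,N/K)$.

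\subsection{Deformations}
We use the notation of \cite{MS2}:
\begin{gather*}
A(t)=e^{-t\pt_x^3},\qquad S(t)=e^{it\pt_x^2},\qquad T(y)f=f(\cdot-y),\\
P(\xi)f=e^{-ix\xi}f,\qquad D(h)f=h^{1/\alpha}f(h\,\cdot).
\end{gather*}
One has $A(t)D(h)=D(h)A(h^3t)$ and
\begin{equation}\label{eq:gal}
A(t)P(\xi)=e^{-it\xi^3}P(\xi)T(-3\xi^2t)S(3\xi t)A(t).
\end{equation}

\subsection{Generalized Morrey space}
We write $\M$ for $\hat M^\alpha_{2,\sigma}$ with the norm
\begin{equation}\label{eq:M}
\|f\|_\M^\sigma=\int_0^\infty\!\!\int_\R b_{(\xi,\xi+\lambda)}(f)^\sigma\,\frac{d\xi\,d\lambda}{\lambda^2}.
\end{equation}
It is equivalent to the dyadic norm, because every interval is covered by two dyadic intervals of comparable length. All the deformations, and complex conjugation, preserve \eqref{eq:M}. We have
\[
b_I(f)\lesssim\|f\|_\M,\qquad \|f_N\|_{L^\infty}\lesssim N^{1/\alpha}\|f\|_\M,\qquad \|f\|_\M\lesssim\|f\|_{\hL},
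\]
the last by Lemma \ref{lem:emb}. A \emph{test function} is a $\varphi$ with $\hat\varphi\in C_c^\infty(\R\setminus\{0\})$. Test functions are dense in $\M$: truncate $\hat f$ by dominated convergence, and then approximate in $\hL$.

The notation $f_n\wto f$ means that $\hat f_n\to\hat f$ weakly in $L^2$ on every compact set. Bounded sequences in $\M$ have subsequences converging in this sense, and the norms of $\M$ and $\hL$ are lower semicontinuous. The next lemma is a form of the decoupling inequality of \cite{MS2}.

\begin{lemma}\label{lem:dec}
If $f_n$ is bounded in $\M$ and $f_n\wto\phi$, then $\|f_n-\phi\|_\M^\sigma\le\|f_n\|_\M^\sigma-\|\phi\|_\M^\sigma+o(1)$.
\end{lemma}

\begin{proof}
For each $I$ we have $b_I(f_n)^2=b_I(f_n-\phi)^2+b_I(\phi)^2+o(1)$. Since $\sigma>2$, the positive part of $b_I(f_n-\phi)^\sigma+b_I(\phi)^\sigma-b_I(f_n)^\sigma$ tends to zero. It is bounded by $Cb_I(\phi)b_I(f_n)^{\sigma-1}+Cb_I(\phi)^\sigma$. By H\"older's inequality this bound is uniformly integrable and tight for the measure in \eqref{eq:M}. Vitali's theorem applies.
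\end{proof}

\subsection{Stein--Tomas estimates}
Put $\|u\|_{L(J)}=\||\pt_x|^{1/p}u\|_{L^p(J)}$. The next two lemmas are essentially known \cite{G1,Sh,MS1,MS2}. We prove them in the Appendix, since we need them on all of $\M$ and uniformly in the exponent.

\begin{lemma}\label{lem:ST}
For $4/3<\gamma<\infty$, with a constant locally bounded in $\gamma$,
\[
\big\||\pt_x|^{\frac1{3\gamma}}A(t)f\big\|_{L^{3\gamma}(\R)}+\|S(t)f\|_{L^{3\gamma}(\R)}\lesssim\|f\|_{\hat L^\gamma}.
\]
For $\gamma=\alpha$ the right side can be replaced by $\|f\|_\M$.
\end{lemma}

\begin{lemma}\label{lem:inv}
For $M,\delta>0$ there is $\eps_0>0$ with the following property. If $\|f_n\|_\M\le M$ and $\|A(t)f_n\|_{L(\R)}\ge\delta$, then there are $G_n=D(h_n)A(s_n)T(y_n)P(\xi_n)$ with $h_n\in2^\Z$ such that, along a subsequence, $G_n^{-1}f_n\wto\phi$ and $\|\hat\phi\|_{L^2(-1,1)}\ge\eps_0$.

The same holds with $S$ in place of $A$ if $\alpha_n\uparrow2$, $\|f_n\|_{\hat L^{\alpha_n}}\le M$ and $\|S(t)f_n\|_{L^{3\alpha_n}(\R)}\ge\delta$. In this case $D(h_n)$ is defined with the exponent $\alpha_n$.
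\end{lemma}

Let $\I_JG=\int_JA(-t)\pt_xG(t)\,dt$. Lemma \ref{lem:ST} with $\gamma=\alpha'$ gives by duality, as $1-1/q'=1/q$,
\begin{equation}\label{eq:dual}
\|\I_JG\|_{\hL}\lesssim\big\||\pt_x|^{1/q}G\big\|_{L^q(J)},\qquad
\Big\|\int_JS(-t)G(t)\,dt\Big\|_{\hL}\lesssim\|G\|_{L^q(J)}.
\end{equation}

\subsection{Function spaces}
Time intervals are subintervals of $[-\infty,\infty]$. For a compact interval $J$ and a Banach space $B$, let $V^\rho(J;B)$ consist of the continuous $f:J\to B$ for which
\[
\|f\|_{V^\rho}=\sup_t\|f(t)\|_B+\sup_{t_0<\dots<t_m}\Big(\sum_k\|f(t_k)-f(t_{k-1})\|_B^\rho\Big)^{1/\rho}
\]
is finite. The following transference principle is standard; see \cite{KT,HHK}.

\begin{lemma}\label{lem:tr}
Let $Z$ be $L^r(J)$ or $\ell^rL^2(J)$ with $2\le r<\infty$. Let $W(t)$ be linear operators with $\|W(t)\phi\|_Z\le\|\phi\|_B$. If $\|f\|_{V^\rho(J;B)}\le1$, then $\|W(t)f(t)\|_Z\lesssim1$. Moreover, for every $\eps>0$,
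\begin{equation}\label{eq:step}
\|W(t)f(t)\|_Z\le\eps+C_\eps\sup_{t'\in J}\|W(t)f(t')\|_Z .
\end{equation}
\end{lemma}

\begin{proof}
Start a new step each time $f$ has moved by $2^{-m}$. This gives a step function $f^m$ with values in $f(J)$, with at most $1+2^{\rho m}$ steps, and with $\sup\|f-f^m\|_B\le2^{-m}$. The square of the $Z$-norm is subadditive over disjoint time intervals. Hence $\|W(t)(f^{m+1}-f^m)(t)\|_Z\lesssim2^{-m(1-\rho/2)}$. Summing in $m$ gives both claims.
\end{proof}

Write $u^\sharp(t)=A(-t)u(t)$ and $\|u\|_{X(J)}=\|u^\sharp\|_{V^\rho(J;\M)}$. By Lemmas \ref{lem:ST} and \ref{lem:tr},
\begin{equation}\label{eq:LX}
\Big(\sum_NN\|u_N\|_{L^p(J)}^p\Big)^{1/p}\lesssim\|u\|_{L(J)}\lesssim\|u\|_{X(J)}.
\end{equation}
In particular $u\in L^\infty+L^p$ and $F(u)\in L^\infty+L^q$. So $\I_{J'}F(u)$ is a tempered distribution for bounded $J'$. For unbounded $J'$ it is defined as a limit, which exists by Proposition \ref{prop:nl} (i) below.

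\begin{definition}\label{def:sol}
A real $u$ is a solution of \eqref{gKdV} on $J$ if $u\in X(J')$ and $u^\sharp(t_2)-u^\sharp(t_1)=-\I_{J'}F(u)$ for every $J'=[t_1,t_2]\subset J$. Solutions of \eqref{NLS} are defined in the same way, with $v^\sharp(t)=S(-t)v(t)$.
\end{definition}

Thus $u^\sharp(\pm\infty)$ are the scattering states. By the uniqueness proved below, the solution with given $\hL$ data does not depend on $\sigma$ or $\rho$. For $\alpha>8/5$ it is the solution of \cite{MS1}. Indeed, the nonlinearity is estimated there in a mixed Lebesgue norm with both exponents below $2$, so $u^\sharp$ has finite $\rho$-variation for $\rho$ near $2$.

\section{Well-posedness}\label{sec:wp}

In this section $J$ is compact, $X=X(J)$, $L=L(J)$, and $\{J_k\}$ is a finite partition of $J$ into intervals. No constant depends on $J$ or on the partition.

\subsection{A trilinear estimate}
Let $R_1\ge1$ and $R_2\ge1/2$ be dyadic numbers such that $R_2\ge32$ or $R_1=1$. Write $N_1=N/R_1$ and $N_2=N/R_2$. Given $h,f,g\in X$, consider
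\begin{equation}\label{eq:slots}
h^{[N]}=\mu_N*h_N,\quad f^{[N]}=\sum_K\min\Big(1,\frac K{N_1}\Big)\mu_{N,K}*f_K,\quad g^{[N]}=\mu'_N*g_{N_2},
\end{equation}
where the $\mu$'s are measures in $x$ of total variation at most $1$. Put
\[
a_{N,k}=N^{1/q}\Big(\sum_{I\in\D,\,|I|=N_1}\big\||\Pi_Ih^{[N]}|\,|f^{[N]}|\,|g^{[N]}|^{2\alpha-1}\big\|_{L^q(J_k)}^{\alpha'}\Big)^{1/\alpha'}.
\]

\begin{lemma}\label{lem:tri}
There are $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=1+\alpha/2$ such that, if $h,f,g$ have $X$-norm at most $1$,
\begin{equation}\label{eq:tri}
\|a_{N,k}\|_{\ell^{\rho_0}_{N,k}}\lesssim(R_1R_2)^{-c}\|f\|_L^{\theta_1}\|g\|_L^{\theta_2}.
\end{equation}
If $\hat f$ or $\hat g$ is supported in $|\xi|\le N/\Lambda$ for some $N$ and $\Lambda\ge1$, then $a_{N,k}\lesssim(R_1R_2\Lambda)^{-c}$ for that $N$.
\end{lemma}

\begin{proof}
Since $\sigma<\sigma_\alpha$, we can choose $m$ with
\[
\frac1{\alpha'}-\frac1\sigma<m<\min\Big(\kappa,\frac12-\frac2{3\alpha}\Big).
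\]
Define $p_1$ and $p_2$ by
\[
\frac4{p_1}=\frac2\alpha-\frac12-m,\qquad
\frac{2\alpha-2}{p_2}=\frac1q-\frac12-\frac1{p_1}=\frac7{24}-\frac1{6\alpha}+\frac m4 .
\]
Using $4/3<\alpha<2$ one checks that $p<p_1<4\alpha$, $p<p_2<\infty$ and $m<1/q'$. Let $\theta_1=p/p_1$ and $\theta_2=(2\alpha-2)p/p_2$. Their sum is $p(1/q-1/2)=1+\alpha/2$.

For $r\ge p$ put $c^r_{N,k}(u)=N^{4/r-1/\alpha}\|u_N\|_{L^r(J_k)}$. If $\|u\|_X\le1$, then \eqref{eq:LX} and $\|u_N\|_{L^\infty}\lesssim N^{1/\alpha}$ give
\begin{equation}\label{eq:cr}
\|c^r_{N,k}(u)\|_{\ell^r_{N,k}}\lesssim\|u\|_L^{p/r}.
\end{equation}
For $r\in\{p,p_1\}$ we have $0<4/r-1/\alpha<1$, and therefore
\[
N_1^{\frac4r-\frac1\alpha}\|f^{[N]}\|_{L^r(J_k)}\le e^r_{N,k}:=\sum_K\rat K{N_1}^{-c}c^r_{K,k}(f).
\]
By Young's inequality, $\|e^r\|_{\ell^r}\lesssim\|f\|_L^{p/r}$.

Suppose that $R_2\ge32$. On the set where $N/2\le|\xi|\le2N$ and $|\eta|\le N/16$, the map $(\xi,\eta)\mapsto(\xi+\eta,\xi^3+\eta^3)$ is injective with Jacobian comparable to $N^2$. So for free Airy waves $h=A(t)h_0$ and $g=A(t)g_0$, Plancherel's theorem gives
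\[
\|\Pi_Ih^{[N]}\cdot g^{[N]}\|_{L^2(\R)}\lesssim N^{-1}(N_1N_2)^\kappa\,b_I(h_0)\|g_0\|_\M .
\]
Put
\[
B_{N,k}=N(N_1N_2)^{-\kappa}\Big(\sum_{|I|=N_1}\|\Pi_Ih^{[N]}\cdot g^{[N]}\|_{L^2(J_k)}^\sigma\Big)^{1/\sigma}.
\]
Since $\sigma>2$, its $\ell^\sigma_{N,k}$-norm is largest for the trivial partition. Each dyadic interval occurs for exactly one $N$. Applying Lemma \ref{lem:tr} first in $h$ and then in $g$, we get $\|B\|_{\ell^\sigma_{N,k}}\lesssim1$ for general $h$ and $g$.

Now estimate $\Pi_Ih^{[N]}\cdot g^{[N]}$ in $L^2$, $f^{[N]}$ in $L^{p_1}$, and the remaining power of $g^{[N]}$ by its $L^{p_2}$-norm. The powers of the frequencies combine to
\[
N^{\frac1q-1}(N_1N_2)^\kappa N_1^{\frac1\alpha-\frac4{p_1}}N_2^{(2\alpha-2)(\frac1\alpha-\frac4{p_2})}=R_1^{-m}R_2^{-(1/q'-m)}.
\]
Only $O(R_1)$ intervals contribute, so passing from $\ell^{\alpha'}_I$ to $\ell^\sigma_I$ costs a factor $R_1^{1/\alpha'-1/\sigma}$. By the choice of $m$,
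\begin{equation}\label{eq:pt1}
a_{N,k}\lesssim(R_1R_2)^{-c}B_{N,k}\,e^{p_1}_{N,k}\,c^{p_2}_{N_2,k}(g)^{2\alpha-2}.
\end{equation}
H\"older's inequality in $(N,k)$ gives \eqref{eq:tri}, because $1/\rho_0=1/\sigma+1/p_1+(2\alpha-2)/p_2$.

If $R_2<32$, then $R_1=1$ and only $O(1)$ intervals contribute. Since $\Pi_I$ is bounded on $L^p$ uniformly in $I$,
\begin{equation}\label{eq:pt2}
a_{N,k}\lesssim c^p_{N,k}(h)\,e^p_{N,k}\,c^p_{N_2,k}(g)^{2\alpha-1}.
\end{equation}
The $\ell^q$-norm of the right side is $O(\|f\|_L\|g\|_L^{2\alpha-1})$. This implies \eqref{eq:tri}, as $q<\rho_0$, $\theta_1\le1$ and $\theta_2\le2\alpha-1$.

The last assertion follows from \eqref{eq:pt1} and \eqref{eq:pt2}. The support condition on $f$ gives $e^r_{N,k}\lesssim\min(1,R_1/\Lambda)^c$, and that on $g$ gives $a_{N,k}=0$ unless $R_2\gtrsim\Lambda$.
\end{proof}

\subsection{Nonlinear estimates}
Let $[G]_J$ be the supremum of $(\sum_k\|\I_{J_k}G\|_{\hL}^\rho)^{1/\rho}$ over all partitions of $J$.

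\begin{proposition}\label{prop:nl}
(i) For real $u\in X$, we have $[F(u)]_J\lesssim\|u\|_L^{1+\alpha/2}\|u\|_X^{3\alpha/2}$.

For real $u,v$ in a bounded subset of $X$, the following hold, with constants depending on the bound.

(ii) $[F(u)-F(v)]_J\lesssim(\|u\|_L+\|v\|_L)^c\|u-v\|_X$.

(iii) If $\Lambda\ge1$, $K_1\le K/\Lambda$, $K_2\ge\Lambda K$ and $J'\subset J$ is an interval, then
\[
\big\|\Delta_K\I_{J'}\big(F(u)-F(u_{\le K_2}-u_{\le K_1})\big)\big\|_{\hL}\lesssim\Lambda^{-c}.
\]

(iv) $[F(u)-F(v)]_J\lesssim\|u-v\|_L^c$.
\end{proposition}

\begin{proof}
\textbf{Step 1: decomposition.}
For $\vartheta\in[0,1]$ write $u^N=u_{\le N/2}+\vartheta u_N$. Then, in the sense of distributions,
\begin{equation}\label{eq:tele}
F(u)=\sum_N\big(F(u_{\le N})-F(u_{\le N/2})\big)=\sum_N\int_0^1u_NF'(u^N)\,d\vartheta .
\end{equation}
Let $\Phi(a)=|a|^{2\alpha-2}a$, which is of class $C^1$, and let
\[
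T_N(h,a,b)=h_N\,\Phi(a^N)\,b^N .
\]
Up to constant factors, $F'(a)=\Phi(a)a$ and $F''(a)=\Phi(a)$. Hence $F(u)$ is a constant times an average of $\sum_NT_N(u,u,u)$. Likewise, with $w=u-v$, the difference $F(u)-F(v)$ is a linear combination of averages of
\begin{equation}\label{eq:two}
\sum_NT_N(w,u,u)\quad\text{and}\quad\sum_NT_N(v,v+\vartheta'w,w),\qquad\vartheta'\in[0,1].
\end{equation}

\textbf{Step 2: estimate of $T_N$.}
Let $h,a,b$ have $X$-norm at most $1$. We claim that for every $\lambda>0$
\begin{multline}\label{eq:TN}
\|\Delta_K\I_{J_k}T_N(h,a,b)\|_{\hL}\\
\lesssim\rat KN^{-c}\big(t_{N,k}(b,a)+\lambda^{-1}t_{N,k}(a,a)+\lambda^{2\alpha-2}t_{N,k}(a,b)\big).
\end{multline}
Here $t_{N,k}(f,g)$ is a sum over $R_1,R_2$, with weight $R_2^\eps$ for a small $\eps>0$, of averages of quantities $a_{N,k}$ built from $h,f,g$. The averaging measures do not depend on $N$ or $k$. By Minkowski's inequality, $t_{N,k}(f,g)$ then satisfies both conclusions of Lemma \ref{lem:tri} without the factor $(R_1R_2)^{-c}$.

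Put $H=\Phi(a^N)b^N$ and $\widetilde H=\Phi(a_{\le N/64})b_{\le N/64}$. Then
\[
T_N=\sum_{N_1\le N/16}h_N\Delta_{N_1}\widetilde H+h_NE,\qquad E=H-\Delta_{\le N/16}\widetilde H .
\]
The series converges at low frequency because $\widetilde H\in L^r(J)$ for large finite $r$, by \eqref{eq:cr}. The functions $\Pi_Ih_N\cdot\Delta_{N_1}\widetilde H$ with $|I|=N_1$ have boundedly overlapping Fourier supports in $|\xi|\sim N$. So \eqref{eq:dual} gives
\begin{equation}\label{eq:lo}
\|\I_{J_k}(h_N\Delta_{N_1}\widetilde H)\|_{\hL}\lesssim N^{1/q}\Big(\sum_{|I|=N_1}\|\Pi_Ih_N\cdot\Delta_{N_1}\widetilde H\|_{L^q(J_k)}^{\alpha'}\Big)^{1/\alpha'},
\end{equation}
and this term contributes only to $K\sim N$. Also by \eqref{eq:dual},
\begin{multline}\label{eq:hi}
\|\Delta_K\I_{J_k}(h_NE)\|_{\hL}\\
\lesssim K^{1/q}\min(1,N/K)\big(\|h_NE\|_{L^q(J_k)}+N^{-1}\|\pt_x(h_NE)\|_{L^q(J_k)}\big).
\end{multline}
Since $0<1/q<1$, the first factor is at most $N^{1/q}\rat KN^{-c}$.

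We now bound the coefficients pointwise. The function $\Delta_{N_1}\widetilde H$ is an integral of the differences $\widetilde H(x-y/N_1)-\widetilde H(x)$ against a fixed Schwartz function of $y$. The same is true of $\widetilde H-\Delta_{\le N/16}\widetilde H$ and $N^{-1}\pt_x\Delta_{\le N/16}\widetilde H$, with $N_1=N$. To these differences and to $H-\widetilde H$ we apply
\begin{multline*}
|\Phi(a_1)b_1-\Phi(a_2)b_2|\lesssim|b_1-b_2||a_1|^{2\alpha-1}\\
+|a_1-a_2|\big(\lambda^{-1}|a_1|^{2\alpha-1}+\lambda^{-1}|a_2|^{2\alpha-1}+\lambda^{2\alpha-2}|b_2|^{2\alpha-1}\big).
\end{multline*}
To $N^{-1}\pt_xH$ we apply the infinitesimal form of this inequality. Each resulting term is a product of two factors.

The first factor is one of
\[
f_{\le N/64}(\cdot-y/N_1)-f_{\le N/64},\qquad f^N-f_{\le N/64},\qquad N^{-1}\pt_xf^N,
\]
with $f\in\{a,b\}$. Up to a factor $O(1+|y|)$, each has the form $f^{[N]}$ in \eqref{eq:slots}, with $R_1=1$ in the last two cases.

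The second factor is a translate of $|g^N|^{2\alpha-1}$ or $|g_{\le N/64}|^{2\alpha-1}$, with $g\in\{a,b\}$. By H\"older's inequality it is $O(\sum_{R_2}R_2^\eps|g^{[N]}|^{2\alpha-1})$. In \eqref{eq:lo} only $g_{\le N/64}$ occurs, so that $R_2\ge32$. In \eqref{eq:hi} we have $R_1=1$ and $R_2\ge1/2$.

Finally, $h_N$ and $N^{-1}\pt_xh_N$ have the form $Ch^{[N]}$, and each is the sum of its $O(1)$ pieces $\Pi_I$ with $|I|=N$. This proves \eqref{eq:TN}.

\textbf{Step 3: conclusion.}
We have $\|f\|_{\hL}\lesssim\|\,\|f_K\|_{\hL}\|_{\ell^{\rho}_K}$, since $\rho<\alpha'$. Take $\lambda=1$ in \eqref{eq:TN} and use \eqref{eq:tri} and homogeneity. This gives (i). It also gives (ii): both sums in \eqref{eq:two} are linear in $w$, and in every $t_{N,k}(f,g)$ at least one of $f,g$ is $u$ or $v+\vartheta'w$. The same argument shows that
\[
d_{K,k}=\|\Delta_K\I_{J_k}(F(u)-F(v))\|_{\hL}
\]
is bounded in $\ell^{\rho_0}_{K,k}$.

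For (iii), note that $F(u)-F(u_{\le K_2})$ is the part $N>K_2$ of \eqref{eq:tele}. By \eqref{eq:TN} it contributes $O(\Lambda^{-c})$. Next apply \eqref{eq:two} to the pair $u_{\le K_2}$ and $u_{\le K_2}-w$, where $w=u_{\le K_1}$. The terms with $N\le4K\Lambda^{-1/2}$ contribute $O(\Lambda^{-c})$. For larger $N$ we have $w_N=0$, and $\hat w$ is supported in $|\xi|\le N\Lambda^{-1/2}$. So only the second sum in \eqref{eq:two} remains, and the bracket in \eqref{eq:TN} is $O(\Lambda^{-c}+\lambda^{-1}+\lambda^{2\alpha-2}\Lambda^{-c})$. Taking for $\lambda$ a small power of $\Lambda$ proves (iii).

For (iv), use (iii) with $K_1=K/\Lambda$ and $K_2=\Lambda K$, for both $u$ and $v$. The truncation of $u$ has $L^p$-norm $O((\Lambda/K)^{1/p}\|u\|_L)$, and similarly for $v$ and $u-v$. So \eqref{eq:dual} and H\"older's inequality give
\[
d_{K,k}\lesssim\Lambda^{-c}+\Lambda^{1/q}\|u-v\|_L .
\]
Optimizing in $\Lambda$ yields $\|d\|_{\ell^\infty}\lesssim\|u-v\|_L^c$. Interpolation with the $\ell^{\rho_0}$ bound proves (iv), since $\rho>\rho_0$.
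\end{proof}

\subsection{Local theory}

\begin{proposition}\label{prop:lwp}
(i) For $M>0$ there is $\delta>0$ with the following property. If $t_0\in J$, $\phi$ is real, $\|\phi\|_\M\le M$ and $\|A(t)\phi\|_{L(J)}\le\delta$, then there is a solution on $J$ with $u^\sharp(t_0)=\phi$ and $\|u\|_{X(J)}\le M+1$. It satisfies $u^\sharp-\phi\in V^\rho(J;\hL)$ and is Lipschitz in $\phi$, both in $\M$ and in $\hL$.

(ii) A solution is determined by the value of $u^\sharp$ at one point. For the maximal solution with data at $t=0$, the norm $\|u\|_{X([0,T])}$ is continuous in $T$. It stays bounded if and only if $u$ scatters forward, and then $u$ is a solution on $[0,\infty]$.

(iii) For data in a bounded subset of $\hL$, a bound on $\|u\|_{X([0,\infty])}$ is equivalent to a bound \eqref{eq:unif}.

Statements (i) and (ii) also hold for \eqref{NLS}, with $L^p(J)$ in place of $L(J)$.
\end{proposition}

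\begin{proof}
On the set $\|u^\sharp-\phi\|_{V^\rho(J;\M)}\le\delta$ we have $\|u\|_L\lesssim\delta$. By Proposition \ref{prop:nl} (i) and (ii), the Duhamel term is $O(\delta^{1+\alpha/2})$ in $V^\rho(J;\hL)$ and has Lipschitz constant $O(\delta^c)$. The contraction principle gives (i).

The $L$-norm of a function in $X$ is small on small intervals, including small neighborhoods of $\pm\infty$. Hence Proposition \ref{prop:nl} (ii) gives uniqueness, and Proposition \ref{prop:nl} (i) gives continuity in $T$. If the $X$-norm stays bounded, then $u^\sharp$ has a limit at the end of the maximal interval. By (i) that end is $\infty$. Conversely, if $u^\sharp(t)$ converges as $t\to\infty$, then (i) applies on $[T,\infty]$ for large $T$.

An $X$-bound gives \eqref{eq:unif} by \eqref{eq:LX} and Proposition \ref{prop:nl} (i). Conversely, given \eqref{eq:unif}, split $[0,\infty)$ into a bounded number of intervals with $\|u\|_L\le\eta$. On each of them $\|u\|_X\le C+C\eta^{1+\alpha/2}\|u\|_X^{3\alpha/2}$, and a continuity argument applies for small $\eta$.

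For \eqref{NLS}, the second estimate in \eqref{eq:dual} and $q<\rho$ show that the Duhamel term of $F(v)-F(\tilde v)$ has $V^\rho(J;\hL)$-norm at most
\begin{equation}\label{eq:nlsest}
C\big(\|v\|_{L^p(J)}+\|\tilde v\|_{L^p(J)}\big)^{2\alpha}\|v-\tilde v\|_{L^p(J)}.
\end{equation}
The rest is the same.
\end{proof}

Theorem \ref{thm:lwp} follows from this proposition and Lemma \ref{lem:ST}. In particular $\td>0$.

\section{Proof of main theorems}\label{sec:main}

\subsection{Two tools}

\begin{definition}\label{def:frame}
A \emph{frame} is a sequence $G_n=D(h_n)A(s_n)T(y_n)P(\xi_n)$, with $h_n\in2^\Z$, of one of the following two types.
\begin{enumerate}
\item[(K)] $\xi_n\equiv0$. We put $\nu=1$ and $\tau_n(t)=h_n^3t+s_n$. The \emph{limit equation} is \eqref{gKdV}.
\item[(S)] $\xi_n\to+\infty$. We put $\nu=2$ and $\tau_n(t)=3\xi_n(h_n^3t+s_n)$. The limit equation is
\begin{equation}\label{eq:NLS0}
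i\pt_tv+\pt_x^2v+C_0|v|^{2\alpha}v=0 .
\end{equation}
\end{enumerate}
We also require that $\tau_n(0)$ converge to some $\tau_0\in[-\infty,\infty]$.

A \emph{profile} of a sequence $u_{0,n}$ is a frame together with a weak limit $\phi$ of $\nu G_n^{-1}u_{0,n}$ along a subsequence. It is \emph{good} if the limit equation has a solution $U$ on $[\tau_0,\infty]$ with $U^\sharp(\tau_0)=\phi$, and \emph{bad} otherwise.
\end{definition}

Profiles with $\phi=0$ or $\tau_0=\infty$ are good. Note that $v$ solves \eqref{eq:NLS0} if and only if $C_0^{1/2\alpha}v$ solves \eqref{NLS}.

\begin{theorem}\label{thm:cc}
Let $4/3<\alpha<2$, let $u_{0,n}$ be a bounded sequence of real functions in $\M$, and let $u_n$ be the solutions. The following are equivalent.
\begin{enumerate}
\item[(a)] $u_n$ scatters forward for large $n$, and $\limsup_n\|u_n\|_{X([0,\infty])}<\infty$.
\item[(b)] The sequence $u_{0,n}$ has no bad profile.
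\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:near2}
We have $\liminf_{\alpha\uparrow2}\dN\ge\|Q_2\|_{L^2}$.
\end{theorem}

These are proved in Sections \ref{sec:cc} and \ref{sec:nls}, respectively.

\subsection{Proof of Theorem \ref{thm:dstar}}
By Proposition \ref{prop:lwp}, a solution satisfying \eqref{eq:unif} scatters, so $d_*\le\td$.

Next let $v_0$ be a datum that does not scatter forward under \eqref{NLS}. The sequence $u_{0,n}=C_0^{-1/2\alpha}\Re(P(n)v_0)$ has a bad profile of type (S), and
\[
\|u_{0,n}\|_{\hL}\to2^{\frac1{\alpha'}-1}C_0^{-\frac1{2\alpha}}\|v_0\|_{\hL}=\gamma_\alpha\|v_0\|_{\hL}.
\]
Theorem \ref{thm:cc} and Proposition \ref{prop:lwp} (iii) give $d_*\le\gamma_\alpha\dN$.

By the definition of $d_*$ there is a sequence with $\limsup\|u_{0,n}\|_{\hL}\le d_*$ for which (a) of Theorem \ref{thm:cc} fails. It has a bad profile $\phi$, necessarily with $\tau_0<\infty$. Let $U$ be the maximal solution of the limit equation with $U^\sharp(\tau_0)=\phi$. It does not scatter forward, and $\|U(t)\|_{\hL}\to\|\phi\|_{\hL}$ as $t\downarrow\tau_0$.

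If the profile has type (K), lower semicontinuity gives
\[
\td\le\|\phi\|_{\hL}\le d_*\le\td .
\]
So $U$ attains $\td$. We obtain (a) of Theorem \ref{thm:main}, after a time translation, if $\tau_0$ is finite, and (b) if $\tau_0=-\infty$.

Suppose that the profile has type (S). The limit $\phi/2$ arises from the negative frequencies of $u_{0,n}$ alone. Since $u_{0,n}$ is real, these carry half of $\|u_{0,n}\|_{\hL}^{\alpha'}$. Hence
\begin{equation}\label{eq:half}
\|\phi\|_{\hL}\le2^{1/\alpha}\limsup\|u_{0,n}\|_{\hL},
\end{equation}
and therefore
\[
\dN\le C_0^{\frac1{2\alpha}}\|\phi\|_{\hL}\le\gamma_\alpha^{-1}d_*\le\dN .
\]
So $d_*=\gamma_\alpha\dN$, and $C_0^{1/2\alpha}U$ attains $\dN$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Under \eqref{eq:cmp} the second alternative of Theorem \ref{thm:dstar} is impossible. This proves (i). The function $Q_\alpha$ depends continuously on $\alpha$ in the Schwartz class. So by Theorem \ref{thm:near2},
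\[
\limsup_{\alpha\uparrow2}\td\le\|Q_2\|_{L^2}<(6/5)^{1/4}\|Q_2\|_{L^2}\le\liminf_{\alpha\uparrow2}\gamma_\alpha\dN .
\]
This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:ell}}
Take a minimizing sequence $u_{0,n}$. By Theorem \ref{thm:cc} it has a bad profile $\phi$. Let $U$ be as above. We claim that
\begin{equation}\label{eq:lsc}
\nu\,\ell(\phi/\nu)^r\le d_+(M)^r .
\end{equation}

The function $\ell$ is invariant under $G_n$ and under conjugation, and $\ell(f)^r$ is the infimum of $\sum b_I(f)^r$ over the translates of the grid $\D$. Let $\mathcal K_j$ be the set of intervals in $[-j,j]$ of length at least $1/j$. Weak convergence gives $b_I(G_n^{-1}u_{0,n})\ge b_I(\phi/\nu)-o(1)$, uniformly for $I\in\mathcal K_j$. A translated grid has a bounded number of members in $\mathcal K_j$. The sum of $b_I(\phi)^r$ over its other members is bounded by a tail of the integral \eqref{eq:M} with exponent $r$. So it tends to zero as $j\to\infty$, uniformly in the translate. For type (S), the conjugate limit $\overline\phi/2$ contributes equally, on a disjoint family of intervals. This proves \eqref{eq:lsc}.

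For type (S), \eqref{eq:half} gives $\|C_0^{1/2\alpha}\phi\|_{\hL}\le M/\gamma_\alpha<M$. Since $\ell$ is continuous on $\hL$,
\[
\dN(M)\le C_0^{\frac1{2\alpha}}\ell(\phi)\le C_0^{\frac1{2\alpha}}2^{1-\frac1r}d_+(M),
\]
contrary to the assumption.

So the type is (K), $\|\phi\|_{\hL}\le M$ and $\ell(\phi)\le d_+(M)$. If $\|\phi\|_{\hL}<M$, then $U(t)$ is admissible for $t$ near $\tau_0$, so $\ell(\phi)=d_+(M)$. If $\|\phi\|_{\hL}=M$, then $G_n^{-1}u_{0,n}\to\phi$ in $\hL$ by uniform convexity, with the same conclusion. \qed

\subsection{Proof of Theorem \ref{thm:weight}}
Write $\|f\|_s=\||\xi|^s\hat f\|_{L^{\beta'}}$. If $I\in\D$ does not have $0$ as an endpoint, then $|\xi|\ge|I|$ on $I$, and so
\[
b_I(f)\le|I|^{\frac1{\beta'}-\frac12}\||\xi|^s\hat f\|_{L^2(I)}.
\]
Also $b_{[0,2^j)}\le\sum_{i<j}2^{-(j-i)\kappa}b_{[2^i,2^{i+1})}$, and likewise on the negative axis. Lemma \ref{lem:emb} now gives $\|f\|_\M\lesssim\|f\|_s$. Hence the infimum is positive. It is finite because of the soliton.

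Let $\phi_n$ be a minimizing sequence, with solutions $u_n$. Choose finite times $t_n$ with $\|u_n^\sharp(t_n)-\phi_n\|_\M\to0$. By Theorem \ref{thm:cc} the data $u_n(t_n)$ have a bad profile $\phi$, and it is also a profile of $A(t_n)\phi_n$. The norm $\|\cdot\|_s$ is invariant under $A$, $T$ and $D$. For a frame of type (S), the Fourier transform of $G_n^{-1}A(t_n)\phi_n$ is therefore $O(\xi_n^{-s})$ in $L^{\beta'}$ on compact sets, which would force $\phi=0$. So the type is (K). By lower semicontinuity, $\phi$ gives a minimizer. \qed

\section{Weak limits of solutions}\label{sec:weak}

\begin{proposition}\label{prop:weak}
Let $u_n$ be solutions of \eqref{gKdV} on $[0,t_n]$, $t_n\le\infty$, with bounded $X([0,t_n])$-norms. Let $G_n$ be a frame such that $\nu G_n^{-1}u_n(0)\wto\phi$ and $\tau_n(t_n)\to\tau_1$. Then the limit equation has a solution $U$ on $[\tau_0,\tau_1]$ with $U^\sharp(\tau_0)=\phi$, and
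\[
\nu G_n^{-1}u_n^\sharp(t_n)\wto U^\sharp(\tau_1).
\]
\end{proposition}

\begin{proof}
By uniqueness for the limit equation, it suffices to prove this along a subsequence. By scaling and translation in space and time, we may assume that $G_n=P(\xi_n)$, the initial time being no longer $0$. We use the time variable $\tau=t$ for type (K) and $\tau=3\xi_nt$ for type (S). Put
\[
\psi_n(\tau)=\nu P(-\xi_n)u_n^\sharp(t),
\]
and extend $\psi_n$ by constants to $[-\infty,\infty]$. It is bounded in $V^\rho([-\infty,\infty];\M)$.

\textbf{Step 1: compactness.}
Let $K_n=1$ for type (K), and let $K_n\sim\xi_n$ be dyadic for type (S). For large dyadic $\Lambda$ put
\[
u_n^\Lambda=(\Delta_{\le\Lambda K_n}-\Delta_{\le K_n/\Lambda})u_n .
\]
Fix a test function $\varphi$, and let $z_n=A(t)P(\xi_n)\varphi$. Its frequencies are comparable to $K_n$. Proposition \ref{prop:nl} (iii) gives, for $t'<t''$ in the interval of $u_n$,
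\begin{equation}\label{eq:pair}
\langle\psi_n(\tau'')-\psi_n(\tau'),\varphi\rangle
=\nu\int_{t'}^{t''}\!\!\int F(u_n^\Lambda)\,\overline{\pt_xz_n}\,dx\,dt+O(\Lambda^{-c}),
\end{equation}
uniformly in $n$, $t'$ and $t''$. For type (K), $F(u_n^\Lambda)$ is bounded in $L^q$ for fixed $\Lambda$, and $\pt_xz_n$ is a fixed element of $L^{q'}(\R)$.

For type (S), put $y=x+3\xi_n^2t$ and
\[
\theta_n=-\xi_nx-\xi_n^3t=-\xi_ny+\tfrac23\xi_n^2\tau .
\]
By \eqref{eq:gal}, $\pt_xz_n=-i\xi_ne^{i\theta_n}\zeta_n(\tau,y)$, where
\[
\zeta_n=(1+i\xi_n^{-1}\pt_y)S(\tau)A(\tau/3\xi_n)\varphi .
\]
Since $d\tau\,dy=3\xi_n\,dt\,dx$, the main term of \eqref{eq:pair} equals
\begin{equation}\label{eq:pairS}
\frac{2i}3\int_{\tau'}^{\tau''}\!\!\int e^{-i\theta_n}F(u_n^\Lambda)\,\overline{\zeta_n}\,dy\,d\tau .
\end{equation}
By \eqref{eq:LX}, $u_n^\Lambda$ is bounded in $L^p(d\tau\,dy)$ for fixed $\Lambda$. The phase $-\eta^2+\eta^3/3\xi_n$ has second derivative close to $-2$ on the support of $\hat\varphi$. So van der Corput's lemma gives $\|\zeta_n(\tau)\|_{L^\infty}\lesssim(1+|\tau|)^{-1/2}$, while $\|\zeta_n(\tau)\|_{L^2}\lesssim1$. As $q'>4$, dominated convergence shows that $\zeta_n\to S(\tau)\varphi$ in $L^{q'}(d\tau\,dy)$.

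In both cases, choosing $\Lambda$ large first, we see that the functions $\langle\psi_n(\tau),\varphi\rangle$ are equicontinuous on the compact interval $[-\infty,\infty]$. Along a subsequence they converge uniformly to $\langle\psi(\tau),\varphi\rangle$ for every test function $\varphi$. The limit $\psi$ is weakly continuous and has finite $\rho$-variation in $\M$. Finite variation gives one-sided limits in norm, so $\psi$ is continuous in $\M$. Moreover, $\psi(\tau_0)=\phi$ and $\psi(\tau_1)$ is the weak limit of $\nu G_n^{-1}u_n^\sharp(t_n)$. It remains to verify the equation on compact subintervals of $(\tau_0,\tau_1)$.

\textbf{Step 2: type (K).}
Let $U=A(t)\psi(t)$. Then $u_n^\Lambda\to U^\Lambda$ pointwise, so $F(u_n^\Lambda)\to F(U^\Lambda)$ weakly in $L^q$. Let $n\to\infty$ in \eqref{eq:pair}. Then let $\Lambda\to\infty$, using Proposition \ref{prop:nl} (iii) for $U$. This shows that $U$ solves \eqref{gKdV}.

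\textbf{Step 3: type (S).}
Let $U=S(\tau)\psi(\tau)$. It belongs to $L^p$ by Lemmas \ref{lem:ST} and \ref{lem:tr}. We claim that
\begin{equation}\label{eq:loc}
u_n^\Lambda-\Re(e^{i\theta_n}U)\to0\quad\text{in }L^2_{\mathrm{loc}}(d\tau\,dy).
\end{equation}
Fix a large dyadic $B$. The part of $u_n^\Lambda$ selected by the multiplier $\chi((\eta+\xi_n)/B)+\chi((\eta-\xi_n)/B)$ is, by \eqref{eq:gal},
\[
\Re\big(e^{i\theta_n}S(\tau)A(\tau/3\xi_n)\Delta_{\le B}\psi_n(\tau)\big).
\]
The factor multiplying $e^{i\theta_n}$ converges pointwise and boundedly to $\Delta_{\le B}U$, and $\Delta_{\le B}U\to U$ in $L^p$ as $B\to\infty$.

The remaining part has frequencies with $||\eta|-\xi_n|\ge B$. Consider a free wave $A(t)f$ with such frequencies. For fixed $y$ its phase is $t(\eta^3-3\xi_n^2\eta)+y\eta$. Plancherel's theorem in $t$, on the three intervals where $\eta^3-3\xi_n^2\eta$ is monotone, gives
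\begin{equation}\label{eq:smooth}
\sup_y\|A(t)f\|_{L^2_\tau}^2\lesssim\int_{||\eta|-\xi_n|\ge B}\frac{\xi_n|\hat f(\eta)|^2}{|\eta^2-\xi_n^2|}\,d\eta
\lesssim\sum_{2^j\ge B}2^{(2\kappa-1)j}\|f\|_\M^2 .
\end{equation}
By Lemma \ref{lem:tr}, the remaining part of $u_n^\Lambda$ is $O(B^{\kappa-1/2})$ in $L^2$ on compact sets, uniformly in $n$. This proves \eqref{eq:loc}.

Both terms in \eqref{eq:loc} are bounded in $L^p$, and $p>2\alpha+1$. Hence $F(u_n^\Lambda)-F(\Re(e^{i\theta_n}U))$ is bounded in $L^q$ and tends to zero in $L^1_{\mathrm{loc}}$. Expand $F(\cos\theta)$ in its absolutely convergent Fourier series, as in \cite{MS2}. The Riemann--Lebesgue lemma gives, weakly in $L^q$,
\[
e^{-i\theta_n}F(\Re(e^{i\theta_n}U))\to\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}F(\Re(e^{i\theta}U))\,d\theta=\frac32C_0|U|^{2\alpha}U .
\]
Insert this in \eqref{eq:pairS} and let $\Lambda\to\infty$. We obtain
\[
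\psi(\tau'')-\psi(\tau')=iC_0\int_{\tau'}^{\tau''}S(-\tau)(|U|^{2\alpha}U)\,d\tau,
\]
which is \eqref{eq:NLS0}.
\end{proof}

\section{Concentration compactness}\label{sec:cc}

\subsection{Frames}
When the functions $f_n$ in Lemma \ref{lem:inv} are real, $G_n$ can be taken to be a frame, with $\|\phi\|_\M\ge\eps_0$ after decreasing $\eps_0$. Indeed, we pass to a subsequence. If $\xi_n$ converges, we absorb $P(\xi_n)$ into $\phi$. If $\xi_n\to-\infty$, we take complex conjugates.

\begin{lemma}\label{lem:orth}
Let $G_n$ and $\widetilde G_n$ be frames. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(O)] $\widetilde G_n^{-1}\Re G_n\phi\wto0$ for all $\phi\in\M$.
\item[(E)] For bounded sequences $e_n$ in $\M$, $G_n^{-1}e_n\wto0$ implies $\widetilde G_n^{-1}e_n\wto0$.
\end{enumerate}
Moreover, $\nu G_n^{-1}\Re G_n\phi\wto\phi$, provided that $\phi$ is real in the case of type (K).
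\end{lemma}

\begin{proof}
On the Fourier side, $\widetilde G_n^{-1}G_n$ consists of a dilation, a translation, and multiplication by $e^{i\omega_n(\xi)}$ with a real polynomial $\omega_n$ of degree at most $3$. Pass to a subsequence.

Suppose that the dilation parameter tends to $0$ or $\infty$, or that it converges and the translation is unbounded. Then the pairing of $\widetilde G_n^{-1}G_n\phi$ with $\varphi$ tends to zero for test functions $\phi$ and $\varphi$. If both parameters converge and $\omega_n-\omega_n(0)$ has unbounded coefficients, the same holds by van der Corput's lemma. By density, $\widetilde G_n^{-1}G_n\phi\wto0$ for all $\phi\in\M$ in these cases.

Otherwise all parameters converge. The adjoint of $\widetilde G_n^{-1}G_n$ then maps each test function to a sequence that converges in $L^2$ and has Fourier support in a fixed compact set. This gives (E).

It remains to consider conjugates. For type (K), $\overline{G_n\phi}=G_n\overline\phi$. For type (S), $\overline{G_n\phi}$ is centered at the frequency $h_n\xi_n\gg h_n$, whereas every frame is centered at a nonpositive frequency. So the dilation or the translation degenerates, and $\widetilde G_n^{-1}\overline{G_n\phi}\wto0$ for every frame, including $\widetilde G_n=G_n$.
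\end{proof}

\subsection{Proof of Theorem \ref{thm:cc}}
Proposition \ref{prop:weak} with $t_n=\infty$ shows that (a) implies (b).

For the converse, fix $M>\sup_n\|u_{0,n}\|_\M$. Take $\delta$ from Proposition \ref{prop:lwp}, and then $\eps_0$ as above. We prove the following statement by induction on $j$.

\smallskip
\noindent$(H_j)$ \emph{Let $u_{0,n}$ be any real sequence without bad profiles such that $\limsup\|u_{0,n}\|_\M<M$ and $\limsup\|u_{0,n}\|_\M^\sigma\le j\eps_0^\sigma$. Then some subsequence of the solutions is bounded in $X([0,\infty])$.}
\smallskip

Applied with large $j$ to every subsequence of the given data, this yields (a). The statement $(H_0)$ is small data theory. Assume $(H_{j-1})$. We pass to subsequences freely.

\textbf{Step 1: removing one profile.}
If $\|A(t)u_{0,n}\|_{L(\R)}\le\delta$ along a subsequence, Proposition \ref{prop:lwp} applies. Otherwise there is a frame with $\nu G_n^{-1}u_{0,n}\wto\phi$ and $\|\phi/\nu\|_\M\ge\eps_0$. Put
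\[
r_n=u_{0,n}-\Re G_n\phi .
\]
Then $G_n^{-1}r_n\wto0$ by Lemma \ref{lem:orth}. Lemma \ref{lem:dec} gives
\[
\limsup\|r_n\|_\M^\sigma\le\limsup\|u_{0,n}\|_\M^\sigma-\eps_0^\sigma .
\]
For type (S) the lemma is applied twice, first to remove $G_n\phi/2$ and then to remove its conjugate.

A profile of $r_n$ is a profile of $u_{0,n}$ in case (O) of Lemma \ref{lem:orth}, and it vanishes in case (E). So $r_n$ has no bad profile. By $(H_{j-1})$, the solutions $w_n$ with data $r_n$ are bounded in $X([0,\infty])$.

The profile $\phi$ is good. Let $U$ be the corresponding solution on $[\tau_0,\infty]$, and extend $\psi=U^\sharp$ by the constant $\phi$ to $[-\infty,\tau_0]$. Define $\tilde u_n$ by
\[
\tilde u_n^\sharp(t)=w_n^\sharp(t)+\Re G_n\psi(\tau_n(t)).
\]
Variation is invariant under monotone changes of time, so $\tilde u_n$ is bounded in $X([0,\infty])$. Let $C_1$ be a constant such that every solution satisfies
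\[
\|u\|_{X([0,T])}\le\|u(0)\|_\M+C_1[F(u)]_{[0,T]}.
\]
By Proposition \ref{prop:nl} (i), the number
\[
B=M+1+C_1\sup_n[F(\tilde u_n)]_{[0,\infty]}
\]
is finite. Suppose that no subsequence of $u_n$ is bounded in $X([0,\infty])$. By Proposition \ref{prop:lwp} (ii), for large $n$ there is $T_n$ with $\|u_n\|_{X([0,T_n])}=B$.

\textbf{Step 2: the difference has no profile.}
Let $e_n=u_n^\sharp-\tilde u_n^\sharp$ on $[0,T_n]$. Take any $t_n\in[0,T_n]$ and any frame $\widetilde G_n$. We claim that
\begin{equation}\label{eq:null}
\widetilde G_n^{-1}e_n(t_n)\wto0 .
\end{equation}
We may assume that all the times and weak limits involved converge. Let $\tau_1=\lim\tau_n(t_n)$. Then $\psi(\tau_n(t_n))\to\psi(\tau_1)$ in $\M$.

In case (E) it suffices to treat $\widetilde G_n=G_n$. Proposition \ref{prop:weak} and uniqueness give
\[
\nu G_n^{-1}u_n^\sharp(t_n)\wto\psi(\tau_1),\qquad G_n^{-1}w_n^\sharp(t_n)\wto0 .
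\]
Also $\nu G_n^{-1}\Re G_n\psi(\tau_n(t_n))\wto\psi(\tau_1)$. So \eqref{eq:null} holds.

In case (O), the data $u_{0,n}$ and $r_n$ have the same weak limit in the frame $\widetilde G_n$. By Proposition \ref{prop:weak} and uniqueness, so do $u_n^\sharp(t_n)$ and $w_n^\sharp(t_n)$. The remaining term $\widetilde G_n^{-1}\Re G_n\psi(\tau_n(t_n))$ tends weakly to zero. So \eqref{eq:null} holds again.

\textbf{Step 3: conclusion.}
By \eqref{eq:null} and Lemma \ref{lem:inv},
\[
\sup_{t'\in[0,T_n]}\|A(t)e_n(t')\|_{L(\R)}\to0 .
\]
Since $e_n$ is bounded in $V^\rho$, \eqref{eq:step} gives $\|u_n-\tilde u_n\|_{L([0,T_n])}\to0$. Proposition \ref{prop:nl} (iv) now yields
\[
B\le M+C_1[F(u_n)]_{[0,T_n]}\le M+C_1[F(\tilde u_n)]_{[0,T_n]}+o(1)\le B-1+o(1).
\]
This contradiction proves $(H_j)$. \qed

\section{The NLS threshold near the mass-critical exponent}\label{sec:nls}

We prove Theorem \ref{thm:near2}. We use the following theorem of Dodson \cite{D}: \emph{if $\alpha=2$ and $\|v_0\|_{L^2}<\|Q_2\|_{L^2}$, then the solution of \eqref{NLS} is global, belongs to $L^6_{t,x}(\R^2)$, and scatters in $L^2$.}

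Let $\alpha_n\uparrow2$ and $\|v_{0,n}\|_{\hat L^{\alpha_n}}\le m<\|Q_2\|_{L^2}$. Let $v_n$ solve \eqref{NLS} with exponent $\alpha_n$ and data $v_{0,n}$. It suffices to show that a subsequence of $v_n^\sharp$ is bounded in $V^{3/2}([0,\infty];\hat L^{\alpha_n})$, since these solutions then scatter.

We follow Section \ref{sec:cc}, with $\hat L^{\alpha_n}$ in place of $\M$, with $L^{3\alpha_n}$ in place of $L$, and with $\rho=3/2$. The frames are now
\[
G_n=D(h_n)S(s_n)T(y_n)P(\xi_n),\qquad\xi_n\in\R .
\]
We put $\nu=1$ and $\tau_n(t)=h_n^2t+s_n$, and we take no real parts. The limit equation is \eqref{NLS} with $\alpha=2$. We verify the ingredients in turn.

\subsection{Uniform estimates}
The constants in Lemmas \ref{lem:ST}, \ref{lem:inv} and \ref{lem:tr} are uniform in $n$. Hence so are \eqref{eq:nlsest} and Proposition \ref{prop:lwp} (i) and (ii). The estimate \eqref{eq:nlsest} replaces Proposition \ref{prop:nl} (i) and (iv).

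On a compact set $K$ we have $\|\hat f\|_{L^2(K)}\le|K|^{1/\alpha_n-1/2}\|f\|_{\hat L^{\alpha_n}}$. So bounded sequences have weakly convergent subsequences, and $f_n\wto\phi$ implies $\|\phi\|_{L^2}\le\liminf\|f_n\|_{\hat L^{\alpha_n}}$. In particular, every profile of a sequence with $\limsup\|v_{0,n}\|_{\hat L^{\alpha_n}}\le m$ has $L^2$-norm at most $m$. By conservation of mass and Dodson's theorem, it is good. The corresponding $\psi=U^\sharp$ belongs to $V^{3/2}([\tau_0,\infty];L^2)$ by \eqref{eq:nlsest}, which also holds for $\alpha=2$.

\subsection{Inserting a profile}
A profile need not belong to $\hat L^{\alpha_n}$. Let $\Theta_n$ be convolution on the Fourier side with a standard mollifier of width $\delta_n=2-\alpha_n$. By Young's inequality, its norm from $L^2$ to $\hat L^{\alpha_n}$ is $O(\delta_n^{1/2-1/\alpha_n})=O(1)$. For $\phi\in L^2$ and a test function $\phi'$, it follows that
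\begin{equation}\label{eq:Theta}
\limsup_n\|\Theta_n\phi-\phi'\|_{\hat L^{\alpha_n}}\lesssim\|\phi-\phi'\|_{L^2}.
\end{equation}
In Step 1 of Section \ref{sec:cc} we now set
\[
r_n=v_{0,n}-G_n\Theta_n\phi,\qquad
\tilde v_n^\sharp(t)=w_n^\sharp(t)+G_n\Theta_n\psi(\tau_n(t)).
\]
The added term is bounded in $V^{3/2}([0,\infty];\hat L^{\alpha_n})$. By \eqref{eq:Theta}, the proof of Lemma \ref{lem:orth} applies with $G_n\Theta_n\phi$ in place of $\Re G_n\phi$.

\subsection{Decoupling}
Let $f_n\wto\phi$ be bounded in $\hat L^{\alpha_n}$. Write $a_n=\hat f_n$ and $k_n=\alpha_n'$, and let $b=\hat\phi'$ for a test function $\phi'$. The function
\[
\big(|a_n-b|^{k_n}-|a_n|^{k_n}\big)-\big(|a_n-b|^2-|a_n|^2\big)
\]
is supported in $\operatorname{supp}b$. It tends to zero uniformly on $\{|a_n|\le R\}$. It is also $O((1+|a_n|)^{k_n-1})$, so its integral over $\{|a_n|>R\}$ is $O(1/R)$. Therefore
\[
\|f_n-\phi'\|_{\hat L^{\alpha_n}}^2-\|f_n\|_{\hat L^{\alpha_n}}^2\to\|\phi'\|_{L^2}^2-2\Re\langle\phi,\phi'\rangle .
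\]
Let $\phi'\to\phi$ in $L^2$ and use \eqref{eq:Theta}. We obtain
\[
\|f_n-\Theta_n\phi\|_{\hat L^{\alpha_n}}^2=\|f_n\|_{\hat L^{\alpha_n}}^2-\|\phi\|_{L^2}^2+o(1).
\]
This replaces Lemma \ref{lem:dec}. The induction is carried out over sequences with $\limsup\|v_{0,n}\|_{\hat L^{\alpha_n}}^2\le\min(m^2,j\eps_0^2)$.

\subsection{Weak limits}
We prove the analogue of Proposition \ref{prop:weak}. By scaling, translation and Galilean invariance we may assume that $G_n$ is the identity. For a test function $\varphi$,
\begin{equation}\label{eq:pairN}
\langle v_n^\sharp(t'')-v_n^\sharp(t'),\varphi\rangle=i\int_{t'}^{t''}\!\!\int|v_n|^{2\alpha_n}v_n\,\overline{S(t)\varphi}\,dx\,dt .
\end{equation}
The nonlinearity is bounded in $L^{(3\alpha_n')'}$, and $S(t)\varphi\in L^5\cap L^7$. This gives equicontinuity on $[-\infty,\infty]$. As before we obtain a limit $\psi\in V^{3/2}([-\infty,\infty];L^2)$. Let $U=S(t)\psi$, which belongs to $L^6$.

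For fixed $B$, $\Delta_{\le B}v_n\to\Delta_{\le B}U$ pointwise and boundedly. As in \eqref{eq:smooth}, if $\hat f$ is supported in $|\eta|\ge B$, then
\[
\sup_x\|S(t)f\|_{L^2_t}^2\lesssim\int|\eta|^{-1}|\hat f(\eta)|^2\,d\eta\lesssim B^{\frac2{\alpha_n}-2}\|f\|_{\hat L^{\alpha_n}}^2 .
\]
Lemma \ref{lem:tr} then gives $v_n\to U$ in $L^2_{\mathrm{loc}}$. Since $v_n$ is bounded in $L^{3\alpha_n}$ and $3\alpha_n/(2\alpha_n+1)\to6/5$, it follows that $|v_n|^{2\alpha_n}v_n\to|U|^4U$ in $L^1_{\mathrm{loc}}$. The contribution to \eqref{eq:pairN} from outside a large compact set is uniformly small, by H\"older's inequality. Hence $U$ solves the limit equation.

Steps 1--3 of Section \ref{sec:cc} use only these ingredients. So they apply, and Theorem \ref{thm:near2} follows. \qed

\appendix
\section{On the refined Stein--Tomas estimate}

The following embedding is \cite[Proposition A.1]{MS2}. We include a short proof that shows the dependence on the exponents.

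\begin{lemma}\label{lem:emb}
Let $1\le k<a<b<\infty$. With a constant locally bounded in $(k,a,b)$,
\[
\sum_{I\in\D}\big(|I|^{\frac1a-\frac1k}\|g\|_{L^k(I)}\big)^b\lesssim\|g\|_{L^a}^b .
\]
\end{lemma}

\begin{proof}
Let $\|g\|_{L^a}=1$, and let $(g^*)^k$ be the maximal function of $|g|^k$. For $x\in I$ we have $|I|^{-1/k}\|g\|_{L^k(I)}\le\min(g^*(x),|I|^{-1/a})$. So the sum is at most
\[
\int\sum_{j\in\Z}2^{j(b/a-1)}\min(g^*(x),2^{-j/a})^b\,dx\lesssim\int(g^*)^a\,dx\lesssim1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemmas \ref{lem:ST} and \ref{lem:inv}]
We use the Whitney decomposition argument of \cite{Sh,MS2}. By symmetry we may assume that $\hat f$ is supported in $(0,\infty)$. Let $k=(3\gamma/2)'<2$ and
\[
u=|\pt_x|^{\frac1{3\gamma}}A(t)f,\qquad u_I=\Pi_Iu,\qquad
\tilde b_I=|I|^{\frac1{\gamma'}-\frac1k}\|\hat f\|_{L^k(I)}.
\]
Up to a null set, $(0,\infty)^2$ is the disjoint union of products $I\times I'$ of dyadic intervals with $|I|=|I'|\sim\operatorname{dist}(I,I')$. Each $I$ has at most three partners $I'$, and $|u|^2=\sum u_I\overline{u_{I'}}$.

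Apply the Hausdorff--Young inequality in the variables $(\xi-\eta,\xi^3-\eta^3)$. For any family $\mathcal W$ of these pairs we get
\begin{multline}\label{eq:HY}
\Big\|\sum_{\mathcal W}u_I\overline{u_{I'}}\Big\|_{L^{k'}}^k
\lesssim\sum_{\mathcal W}\iint_{I\times I'}\Big(\frac{\sqrt{\xi\eta}}{|\xi^2-\eta^2|}\Big)^{k-1}|\hat f(\xi)\hat f(\eta)|^k\,d\xi\,d\eta\\
\lesssim\sum_{\mathcal W}(\tilde b_I\tilde b_{I'})^k .
\end{multline}
Hence $\|u\|_{L^{3\gamma}}\lesssim\|\tilde b_I\|_{\ell^{2k}}$. For $\gamma>4/3$ we have $k<\gamma'<2k$, so Lemma \ref{lem:emb} applies. For $\gamma=\alpha$ we have $\tilde b_I\le b_I(f)$ and $\sigma<2k$, which gives the bound by $\|f\|_\M$. This proves Lemma \ref{lem:ST} for $A(t)$.

Now let $\gamma=\alpha$, and suppose that
\begin{equation}\label{eq:hyp}
\sup_Ib_I(f)+\|\tilde b_I\|_{\ell^\sigma}\lesssim M,\qquad\|u\|_{L^p}\gtrsim\delta .
\end{equation}
The pairs with $\tilde b_I\tilde b_{I'}\le\eps^2$ contribute $O(\eps^{2k-\sigma}M^\sigma)$ to \eqref{eq:HY}. There are $O((M/\eps)^\sigma)$ other pairs. Choosing $\eps$ small, we find one pair with $\|u_I\overline{u_{I'}}\|_{L^{p/2}}\ge c(M,\delta)$.

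Let $\lambda=\sup I$. On $I\times I'$ we have $|\xi^2-\eta^2|\sim\lambda|I|$. So
\[
\|u_I\overline{u_{I'}}\|_{L^2}\lesssim\lambda^{\frac2p-\frac12}|I|^{\frac2\alpha-\frac32}M^2,\qquad
\|u_{I'}\|_{L^\infty}\lesssim\lambda^{\frac1p}|I|^{\frac1\alpha}M .
\]
Interpolating $L^{p/2}$ between $L^2$ and $L^\infty$ gives
\[
\|u_I\|_{L^\infty}\ge c(M,\delta)\lambda^{1/p}|I|^{1/\alpha}.
\]
Write $I=h[j,j+1)$ with $j\ge0$. The last inequality says that, for some $G=D(h)A(s)T(y)P(-j)$,
\[
\Big|\int_0^1\widehat{G^{-1}f}(\eta)\Big(\frac{j+\eta}{j+1}\Big)^{1/p}d\eta\Big|\ge c(M,\delta).
\]
The weights form a precompact subset of the unit ball of $L^2(0,1)$. So for a sequence $f_n$ the lower bound passes to a weak limit. This proves Lemma \ref{lem:inv} for $A(t)$.

For $S(t)$, omit the derivative, the weights and $\lambda$, and use the Jacobian $2|\xi-\eta|$. If $\alpha$ is close to $2$, then \eqref{eq:hyp} with $\sigma=5/2$ follows from $\|f\|_{\hL}\le M$, by H\"older's inequality and Lemma \ref{lem:emb}. At $\alpha=2$ the exponents $k<\alpha'<\sigma<2k$ are $3/2<2<5/2<3$. Hence all constants stay bounded as $\alpha\uparrow2$.
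\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency approximation of solutions to critical nonlinear wave equations}, Amer. J. Math. 121 (1999).
\bibitem{D} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. 285 (2015), 1589--1618.
\bibitem{FS} R. L. Frank and J. Sabin, \emph{Extremizers for the Airy--Strichartz inequality}, Math. Ann. 372 (2018).
\bibitem{GM} O. Goubet and L. Molinet, \emph{Global attractor for weakly damped nonlinear Schr\"odinger equations in $L^2(\R)$}, arXiv:0910.0172.
\bibitem{G1} A. Gr\"unrock, \emph{An improved local well-posedness result for the modified KdV equation}, Int. Math. Res. Not. (2004).
\bibitem{G2} A. Gr\"unrock, \emph{A bilinear Airy-estimate with application to gKdV-3}, Differential Integral Equations 18 (2005).
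\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.
\bibitem{KMe} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006).
\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993).
\bibitem{KKSV} R. Killip, S. Kwon, S. Shao and M. Visan, \emph{On the mass-critical generalized KdV equation}, Discrete Contin. Dyn. Syst. 32 (2012).
\bibitem{KM} H. Koch and J. L. Marzuola, \emph{Small data scattering and soliton stability in $\dot H^{-1/6}$ for the quartic KdV equation}, Anal. PDE 5 (2012).
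\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005).
\bibitem{M} S. Masaki, \emph{Two minimization problems on non-scattering solutions to mass-subcritical nonlinear Schr\"odinger equation}, arXiv:1605.09234.
\bibitem{MS1} S. Masaki and J. Segata, \emph{On well-posedness of generalized Korteweg--de Vries equation in scale critical $\hat L^r$ space}, Anal. PDE 9 (2016); arXiv:1507.01323.
\bibitem{MS2} S. Masaki and J. Segata, \emph{Existence of a minimal non-scattering solution to the mass-subcritical generalized Korteweg--de Vries equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 283--326. Numbering follows arXiv:1602.05331.
\bibitem{MS3} S. Masaki and J. Segata, \emph{Refinement of Strichartz estimate for Airy equation in non-diagonal case and its application}, SIAM J. Math. Anal. 50 (2018); arXiv:1703.04892.
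\bibitem{Se} J. Segata, \emph{Remark on scattering for the generalized Korteweg--de Vries equation}, arXiv:2612.14452.
\bibitem{Sh} S. Shao, \emph{The linear profile decomposition for the Airy equation and the existence of maximizers for the Airy Strichartz inequality}, Anal. PDE 2 (2009).
\bibitem{St} N. Strunk, \emph{Well-posedness for the supercritical gKdV equation}, Commun. Pure Appl. Anal. 13 (2014).
\bibitem{T1} T. Tao, \emph{Scattering for the quartic generalised Korteweg--de Vries equation}, J. Differential Equations 232 (2007).
\bibitem{T2} T. Tao, \emph{Two remarks on the generalised Korteweg--de Vries equation}, Discrete Contin. Dyn. Syst. 18 (2007).
\end{thebibliography}

\end{document}
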